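# Identifying facet regions for arbitrary masses and kinematics via exchange graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometric approach to the method of regions, the scalings that contribute to an asymptotic expansion are read off from the lower facets of a Newton polytope. An all-order description of these facets has been proved for the on-shell expansion of massless wide-angle scattering. It has been extended to other massless wide-angle expansions only under unproved assumptions about their momentum-space form.

We give a description that holds for every Feynman graph, with arbitrary masses and real external momenta. Every facet comes from a scaling of loop momenta in which each loop momentum is isotropic in some Lorentz frame. A graph-theoretical criterion decides which of these scalings are facets, and it implies that region vectors are half-integral whenever the invariants involve only integer powers of the expansion parameter. As applications, we prove the hard–jet–soft pattern of massless wide-angle expansions, exhibit an infinite tower of modes in the massless timelike-collinear limit, and confine the modes of heavy-to-light decays to an explicit list at all loop orders.

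## 1 Introduction

The method of regions (MoR) [1] replaces a multiscale Feynman integral by a sum of simpler ones,
$$\mathcal I=\sum_R \mathcal I^{(R)} .\tag{1.1}$$
Each term is obtained by expanding the integrand under a particular scaling of the integration variables with a small parameter $\lambda$. In Euclidean limits the regions are labelled by subgraphs [2]. In Minkowski space the standard tool is the Newton polytope of the graph polynomials [3–5]. Its lower facets give the *facet regions*, which are the subject of this paper. Cancellations between monomials can produce further, hidden regions [4, 7–9], which we do not consider.

A polytope computation treats one graph at a time and returns only the scalings of the parameters. Much less is known to all orders. For the on-shell expansion of massless wide-angle scattering, Gardi, Herzog, Jones, Ma and Schlenk proposed that every region consists of a hard subgraph, jets and a soft subgraph [10]. Ma proved this in ref. [11]. That paper also conjectured the corresponding statement for the soft expansion, suggested an extension to collinear external momenta, and inferred the modes of heavy-to-light decays from examples.

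The most general result so far is Ma's prescription for the *virtuality expansion*, which allows arbitrary hierarchies in massless wide-angle kinematics [12]. It starts from a "fundamental pattern", based on the assumptions that infrared regions come from solutions of the Landau equations and that the hard scattering takes place at a single position. As ref. [12] stresses, this pattern is not proved there, and masses and collinear external momenta lie outside its scope. For general kinematics we know of no proof that a facet corresponds to a scaling of loop momenta at all.

We therefore ask: *for an arbitrary graph in an arbitrary kinematic limit, which scalings of the loop momenta are the facet regions?* Theorem 1 answers this question, and shows that region vectors never have denominators larger than two when the invariants involve integer powers of $\lambda$. We then apply it to three expansions.

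- **Virtuality expansion.** We prove the hard–jet–soft pattern with a single hard subgraph, and the list of allowed modes (theorem 2). The soft-expansion conjecture of ref. [11] is a special case.
- **Timelike-collinear expansion.** We construct a $2n$-loop region with lines of virtuality $\lambda^{n+1}$ for every $n$ (theorem 3). The hard–jet–soft description suggested for this limit in section 4.6 of ref. [11] is therefore incomplete.
- **Mass expansion.** We show that every loop momentum in a heavy-to-light decay can be taken to scale as $\lambda^{j/2}(1,\lambda^c,\lambda^{c/2})$, with $j\in\mathbb N$ and $c\in\{0,\frac12,1\}$ (theorem 4).

As in refs. [11, 12], minimum spanning trees play a central role, and routing momenta along such a tree goes back to Hepp's sectors [13]. The new step is to fix one tree and expand the ratio $\mathcal F/\mathcal U$ around it. The comparison of spanning 2-trees then becomes a shortest-path problem, and masses require no separate treatment. We also borrow two classical techniques: diagonalizing quadratic forms over a valuation ring [14], and extending Lipschitz maps one point at a time [15]. Our half-integrality result has an analogue in Hirai's work on node-capacitated multiflows [16].

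Section 2 fixes the notation and section 3 proves the general theorem. Sections 4, 5 and 6 treat the three expansions in turn, and section 7 concludes.

## 2 General setup

### 2.1 Kinematics and the Newton polytope

Let $\mathbb K$ be the field of real Puiseux series in $\lambda$, ordered by their sign at small $\lambda>0$. Its positive elements have square roots. We write $\operatorname{ord}f$ for the leading exponent of $f$, with $\operatorname{ord}0=\infty$. The elements with $\operatorname{ord}f\geqslant0$ are called *bounded* and form a ring $\mathcal O$. For bounded $f$, the value at $\lambda=0$ is denoted by $\bar f$.

Let $G$ be a connected graph with $N$ edges and $L$ loops. Its external momenta lie in $\mathbb K^d$, $d\geqslant 2$, with signature $(+,-,\dots,-)$. An edge $y$ has momentum $q_y$, squared mass $m_y^2\geqslant0$ in $\mathbb K$, and denominator $D_y=q_y^2-m_y^2$. No genericity is assumed, so on-shell conditions and exceptional momenta are allowed.

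The Lee–Pomeransky polynomial [6] is $\mathcal P=\mathcal U+\mathcal F$, where the Symanzik polynomials $\mathcal U$ and $\mathcal F$ have degrees $L$ and $L+1$ in the parameters $x_y$. Under the scaling
$$x_y\sim\lambda^{-a_y},\tag{2.1}$$
a term $c\,\boldsymbol x^{\boldsymbol r}$ has order $\operatorname{ord}c-\boldsymbol a\cdot\boldsymbol r$. The terms of least order are *leading*. We call $\boldsymbol a$ a *facet region* if the exponents $\boldsymbol r$ of the leading terms affinely span $\mathbb R^N$. The corresponding region vector is $(-\boldsymbol a;1)$, and its entries are rational.

### 2.2 Spanning trees and the exchange graph

Fix a spanning tree $T$. We use $e,f$ for its edges, $g$ for the remaining edges, called *chords*, and $y,z$ for arbitrary edges. Taking the chord momenta as loop momenta, we have
$$q_g=\ell_g,\qquad q_e=k_e+\sum_g\eta_{eg}\,\ell_g .\tag{2.2}$$
Here $k_e$ is the external momentum flowing through $e$ in $T$, and we set $k_g=0$. The coefficient $\eta_{eg}$ is $\pm1$ if $e$ lies on the loop of $T\cup g$, and zero otherwise.

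The *exchange graph* has the edges of $G$ as its *nodes*, with a *link* between $e$ and $g$ whenever $\eta_{eg}\neq0$. We need two kinds of walks in it, both of which may repeat nodes.

- A *chain* is a walk $w=(e_0,g_1,e_1,\dots,g_n,e_n)$ with $n\geqslant1$.
- An *arm* is a walk that starts at a tree edge. It is *trivial* if it has no steps.

For any function $b$ on the nodes, a chain $w$ and an arm $h$, define
$$b(w)=\sum_{i=0}^n b_{e_i}-\sum_{i=1}^n b_{g_i},\qquad b^\uparrow(h)=\sum_{\text{steps }e\to g\text{ of }h}(b_g-b_e).\tag{2.3}$$
Cutting a chain at a node $y$ gives two arms $h,h'$ directed towards $y$, and
$$b(w)=b_y-b^\uparrow(h)-b^\uparrow(h').\tag{2.4}$$

### 2.3 A vertex criterion

Let $\Pi_T$ be the polyhedron of those $\boldsymbol a$ for which the term $\prod_g x_g$ of $\mathcal U$ is leading in $\mathcal P$. An inequality is *tight* if it holds with equality.

**Lemma 2.1.** *Let $T$ be any spanning tree minimizing $\sum_{e\in T}a_e$. Then $\boldsymbol a$ is a facet region if and only if it is a vertex of $\Pi_T$.*

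*Proof.* The exponents of $\mathcal F$ lie in a hyperplane, so a facet region has a leading $\mathcal U$ term. The term of $T$ has least order among the $\mathcal U$ terms, so $\boldsymbol a\in\Pi_T$. For any $\boldsymbol a\in\Pi_T$, the normals of the tight inequalities are the differences between the leading exponents and the exponent of $T$. They span $\mathbb R^N$ exactly when $\boldsymbol a$ is a vertex. ∎

We may test for a vertex using any system of inequalities that defines $\Pi_T$. A point is a vertex when $\boldsymbol b=0$ is the only vector annihilated by the linear parts of all its tight inequalities.

## 3 Regions for arbitrary masses and kinematics

After a one-loop example, we show in section 3.2 that the points of $\Pi_T$ are exactly the consistent scalings of the loop momenta. Section 3.3 identifies the vertices, and section 3.4 collects the results.

### 3.1 Motivation from the triangle graph

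Take $T=\{1,2\}$ and a massless chord $3$, with $q_e=k_e+\ell$ for $e=1,2$. Then
$$\frac{\mathcal F}{\mathcal U}=\sum_{e=1,2}x_e(m_e^2-k_e^2)+\frac{(x_1k_1+x_2k_2)^2}{x_1+x_2+x_3}.\tag{3.1}$$
For $a_1,a_2\leqslant a_3$, the expansion of this ratio in $x_1,x_2$ has bounded terms when $a_e\leqslant\operatorname{ord}(k_e^2-m_e^2)$ and $a_e+a_f-a_3\leqslant\operatorname{ord}(k_e\cdot k_f)$.

Let $k_1\cdot k_2\sim1$. In the massless case with $k_1^2\sim k_2^2\sim\lambda$, the vertices are $(0,0,0)$, $(1,0,1)$, $(0,1,1)$ and $(1,1,2)$. These are the hard, the two collinear and the soft regions. For $k_1^2=m_1^2\sim1$ and $k_2^2=m_2^2\sim\lambda$, the vertices are $(0,0,0)$ and $(0,1,1)$. Both lists agree with ref. [11]. The quantity $a_e+a_f-a_3$ belongs to the chain $(e,3,f)$, which suggests the general statement.

### 3.2 The generic form of a region

**Lemma 3.1.** *The polyhedron $\Pi_T$ is defined by*
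$$a_e\leqslant a_g\quad\text{for every link},\tag{3.2a}$$
$$a_y\leqslant\operatorname{ord}(k_y^2-m_y^2)\quad\text{for every edge},\tag{3.2b}$$
$$a(w)\leqslant\operatorname{ord}(k_e\cdot k_f)\quad\text{for every chain $w$ from $e$ to $f$}.\tag{3.2c}$$
*Finitely many chains suffice in (3.2c).*

When (3.2a) holds, we give each link the length $(a_g-a_e)/2$ and write $|w|$ for the length of a walk. For a chain from $e$ to $f$,
$$a(w)=\tfrac12(a_e+a_f)-|w|,\qquad a(w)\leqslant a_y\ \text{ for every node $y$ of $w$}.\tag{3.3}$$
The inequality follows from (2.4), since $a^\uparrow\geqslant0$.

*Proof.* Let $X_T$ and $X_C$ be the diagonal matrices of tree and chord parameters, and let $Z=X_C+\eta^{\mathsf T}X_T\eta$. Completing the square in $\sum_yx_yD_y$ gives the standard expressions
$$\mathcal U=\det Z,\qquad \frac{\mathcal F}{\mathcal U}=\sum_yx_y(m_y^2-k_y^2)+k^{\mathsf T}X_T\eta Z^{-1}\eta^{\mathsf T}X_Tk .$$
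Expanding $Z^{-1}$ as a formal series in the tree parameters, we obtain
$$\frac{\mathcal F}{\mathcal U}=\sum_yx_y(m_y^2-k_y^2)+\sum_{\text{chains}}\pm\,(k_{e_0}\cdot k_{e_n})\frac{x_{e_0}\cdots x_{e_n}}{x_{g_1}\cdots x_{g_n}} .\tag{3.4}$$
A chain and its reverse carry the same sign.

The ratio $\mathcal U/\prod_gx_g=\det(1+X_C^{-1}\eta^{\mathsf T}X_T\eta)$ is a polynomial in the quantities $x_e/x_g$ associated with links. Its constant term is one, and each $x_e/x_g$ appears with coefficient one. Its terms are therefore all bounded exactly when (3.2a) holds, and the terms of its formal inverse are then bounded too. Hence $\boldsymbol a\in\Pi_T$ if and only if (3.2a) holds and all terms of (3.4) are bounded after like terms are collected.

This proves that (3.2) is sufficient and that (3.2a) and (3.2b) are necessary. For (3.2c) we must rule out cancellations. By (3.3), it is enough to treat one shortest chain from $e$ to $f$.

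If $e\neq f$, choose a shortest chain with the fewest steps. It repeats no node. It also has no link between non-consecutive nodes $y,z$, because such a link has length $|a_y-a_z|/2$ and no walk from $y$ to $z$ is shorter. Any chain with the same monomial visits the same nodes once each, so it is this chain or its reverse. The coefficient of the monomial is thus $\pm2k_e\cdot k_f$.

If $e=f$, a chain whose second node is $g$ is at least as long as $(e,g,e)$. The latter is the only chain with monomial $x_e^2/x_g$, so the coefficient is $\pm k_e^2$.

In both cases boundedness of the term gives (3.2c). ∎

To pass to momentum space, define a *frame* to be a set $\Omega=\Lambda\mathcal O^d$, where $\Lambda$ is a Lorentz transformation with entries in $\mathbb K$. It consists of the vectors whose components are bounded for a possibly highly boosted observer. A frame is self-dual:
$$k\in\Omega\iff k\cdot\Omega\subseteq\mathcal O.\tag{3.5}$$

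**Lemma 3.2.** *Every finitely generated $\mathcal O$-module $W\subset\mathbb K^d$ with $W\cdot W\subseteq\mathcal O$ is contained in a frame.*

*Proof.* We seek an orthonormal basis in which $W$ has bounded components. We use induction on the dimension, allowing negative definite spaces as well.

If $W\cdot W=0$, then $W$ is zero or lies on one null line, and a large enough boost suffices. Otherwise let $2c\geqslant0$ be the least order of a product in $W$. By polarization, it is the order of $v^2$ for some $v\in W$. The unit vector $u=v/\sqrt{|v^2|}$ satisfies $\operatorname{ord}(u\cdot v')\geqslant c$ for all $v'\in W$. So the components along $u$ are bounded, and the projection of $W$ onto $u^\perp$ again has bounded products. The induction hypothesis applies to this projection. ∎

**Lemma 3.3.** *A rational vector $\boldsymbol a$ lies in $\Pi_T$ if and only if there are Lorentz transformations $\Lambda_g$ such that, under*
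$$\ell_g=\lambda^{a_g/2}\Lambda_g\hat\ell_g,\tag{3.6}$$
*every $\lambda^{-a_y}D_y$ is a polynomial in the $\hat\ell_g$ with bounded coefficients.*

*Proof.* Put $\Omega_g=\Lambda_g\mathcal O^d$. The constant terms of the polynomials are bounded exactly when (3.2b) holds. By (3.5), their linear and quadratic terms are bounded exactly when
$$\lambda^{a_g/2-a_e}k_e\in\Omega_g,\qquad \lambda^{(a_g+a_{g'})/2-a_e}\,\Omega_g\subseteq\Omega_{g'}\tag{3.7}$$
for all chords $g,g'$ linked to a tree edge $e$.

Assume (3.7). The case $g=g'$ gives (3.2a). Applying (3.7) repeatedly along a chain, and taking the product with the last momentum, gives $\lambda^{-a(w)}k_{e_0}\cdot k_{e_n}\in\mathcal O$. This is (3.2c).

Conversely, assume (3.2). Let $\delta$ denote the distance in the exchange graph, with the convention $\lambda^\infty=0$, and set
$$\hat k_e=\lambda^{-a_e/2}k_e,\qquad W_g=\sum_e\mathcal O\,\lambda^{\delta(e,g)}\hat k_e .$$
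By (3.2c) and (3.3) we have $W_g\cdot W_g\subseteq\mathcal O$. The triangle inequality gives $\lambda^{\delta(g,g')}W_g\subseteq W_{g'}$. We choose frames one chord at a time so that
$$W_g\subseteq\Omega_g,\qquad\lambda^{\delta(g,g')}\,\Omega_g\cdot\Omega_{g'}\subseteq\mathcal O.\tag{3.8}$$

For a new chord $g$, consider
$$W=W_g+\sum_{g'\text{ earlier}}\lambda^{\delta(g,g')}\Omega_{g'} .$$
Products between $W_g$ and $\lambda^{\delta(g,g')}\Omega_{g'}$ lie in $W_{g'}\cdot\Omega_{g'}\subseteq\mathcal O$. Products between the terms of two earlier chords are bounded by (3.8) and the triangle inequality. Lemma 3.2 therefore gives a frame $\Omega_g\supseteq W$, and this choice maintains (3.8).

Finally, if $g$ and $g'$ are linked to $e$, then $\delta(e,g)\leqslant(a_g-a_e)/2$ and $\delta(g,g')\leqslant(a_g+a_{g'})/2-a_e$. Thus (3.8) implies (3.7). ∎

**Corollary 3.3.1.** *In a facet region, every $D_y$ is exactly of order $\lambda^{a_y}$ under (3.6). If all external invariants and squared masses are bounded, then every $a_y\geqslant0$.*

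*Proof.* For a chord, $\lambda^{-a_g}D_g$ contains $\hat\ell_g^2$. If all coefficients of $\lambda^{-a_e}D_e$ vanished at $\lambda=0$, we could vary $a_e$ slightly in both directions while keeping (3.6). Then $\boldsymbol a$ would not be a vertex.

For the second claim, let $\boldsymbol b$ be the indicator function of the edges with $a_y<0$. No such edge is tight in (3.2b), and by (3.3) none lies on a tight chain. Moreover $b_e=b_g$ whenever $a_e=a_g$. So $\boldsymbol b$ is annihilated by all tight inequalities, and must vanish. ∎

### 3.3 Further constraints: which scalings are facets

Fix a rational $\boldsymbol a\in\Pi_T$. A link is *flat* if $a_e=a_g$, and *steep* otherwise. Deleting the steep links splits the exchange graph into components, which we call *blocks*. A block is *pinned* if (3.2b) is tight at one of its nodes.

We record how an arm reaches a block by means of *ports*. A block has one *source port* for each of its tree edges. In addition, each steep link $(e,g)$ gives a port $p$ of the block of $e$ and a port $p^*$ of the block of $g$. An arm ending in a block *enters through* the port of the last steep link it crossed. If it crossed none, it enters through the source port of its first node.

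Two ports of a block $B$, possibly equal, are *joined* if some tight chain can be cut at a node of $B$ into arms entering through them. The joins form a graph $\Gamma_B$, from which we omit the ports that take part in no join. A block is *idle* if it is not pinned and $\Gamma_B$ is empty.

The next lemma rests on the fact that two nonzero non-spacelike vectors are orthogonal only if they are null and parallel.

**Lemma 3.4.**

1. *If $B$ is not pinned, then $\Gamma_B$ is connected or empty.*
2. *Let $h$ and $\tilde h$ be initial parts of tight chains that end with the same steep step $e\to g$. Any arm that completes $h$ to a tight chain also completes $\tilde h$ to a tight chain.*

*Proof.* To an arm $h$ starting at a tree edge $f$, assign the vector $v_h=\lambda^{|h|}\hat k_f$. Flat steps do not change it. If two arms form a chain, then by (3.3) the product $v_h\cdot v_{h'}$ is bounded, and its limit is nonzero exactly when the chain is tight.

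The only product of arms with a common end that this does not cover is $\hat k_e^2$. Call $e$ *heavy* if $\hat k_e^2$ is unbounded. In that case $\hat k_e^2>0$ by (3.2b). The chains $(e,g,e)$ show that all links at a heavy edge are steep, so it forms a block by itself.

**I. The block is a heavy edge $e$.** A nontrivial arm ending at $e$ has a steep last step, so $v_h^2\to0$. Suppose two such arms formed a tight chain. Then for one choice of sign, $u=v_h\pm v_{h'}$ would have $u^2$ tending to a positive limit. The reversed Cauchy–Schwarz inequality $\hat k_e^2\,u^2\leqslant(\hat k_e\cdot u)^2$ would make $\hat k_e^2$ bounded, a contradiction. So every join involves the source port, and statement 1 holds.

**II. The block has no heavy edge.** By lemma 3.2, the vectors $v_h$ of all arms ending in $B$ lie in one frame. They have limits $\bar v_h\in\mathbb R^{1,d-1}$ in that frame.

Consider a port given by a steep link of length $\delta>0$ from a node $z$. Each arm entering through it has $v_h=\lambda^\delta v_{h_0}$, where $h_0$ ends at $z$. All products of the limits of these vectors therefore vanish, with one possible exception. If $z$ is heavy, the square of $\lambda^\delta\hat k_z$ has a nonnegative limit. So none of the limit vectors is spacelike, and distinct ones are orthogonal. They are thus multiples of a single non-spacelike vector, which we denote by $u_p$ for the port $p$.

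This proves statement 2, because $\bar v_h$ and $\bar v_{\tilde h}$ are nonzero and parallel.

At the source port of $e$, let $u_p$ be the limit of $\hat k_e$. If it is spacelike, then (3.2b) is tight, since $m_e^2\geqslant0$. Hence in an unpinned block every port of $\Gamma_B$ has a nonzero, non-spacelike vector $u_p$.

Two distinct ports $p,p'$ of $\Gamma_B$ are joined exactly when $u_p\cdot u_{p'}\neq0$, because arms entering through them can be connected by flat steps. If they are not joined, $u_p$ and $u_{p'}$ are null and parallel, so any port joined to $p$ is also joined to $p'$. Thus $\Gamma_B$ is connected. ∎

For a port $p$ of $\Gamma_B$, let $[p]$ be the class of ports reached from it by walks with an even number of steps. Let $[p]'$ be the class of its neighbours. The two classes coincide if the component of $p$ is not bipartite.

For each steep link crossed by a tight chain, identify $[p]$ with $[p^*]'$. We call the resulting equivalence classes *rays*. A ray is *anchored* if it contains a source port. The *ray graph* has the rays as vertices. For each pinned block $B$ and each port $p$ of $\Gamma_B$, it has an edge, possibly a loop, between the rays of $[p]$ and $[p]'$.

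**Lemma 3.5.** *Let $\mathbb A$ be an abelian group. The vectors $\boldsymbol b\in\mathbb A^N$ annihilated by the linear parts of all tight inequalities (3.2) correspond bijectively to the following data:*

- *one element of $\mathbb A$ for each idle block;*
- *a function $\zeta$ from the rays to $\mathbb A$ that vanishes on anchored rays and takes opposite values at the ends of each edge of the ray graph.*

*The value of $\boldsymbol b$ on a block $B$ is $b_B=\zeta([p])+\zeta([p]')$, for any port $p$ of $\Gamma_B$.*

*Proof.* Such a vector $\boldsymbol b$ is constant on blocks, vanishes on pinned blocks, and satisfies $b(w)=0$ for tight chains. Its values on idle blocks are unconstrained.

For a port $p$ of $\Gamma_B$, put $\zeta_p=b^\uparrow(h)$, where $h$ is an initial part of a tight chain entering through $p$. This is independent of the choice of $h$:

- At a source port it is zero.
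- At the port $p^*$ of a steep link $(e,g)$, independence follows from (2.4) and statement 2 of lemma 3.4.
- At the other port $p$ of that link, cutting the chain at $g$ gives $\zeta_p=b_g-\zeta_{p^*}$.

By (2.4), joined ports satisfy $\zeta_p+\zeta_{p'}=b_B$. So $\zeta$ is constant on classes, and $\zeta([p])=\zeta([p^*]')$. It thus defines a function on rays with the stated properties.

Conversely, let the data be given. Set $b_B=0$ on pinned blocks, and use the stated formula on the other non-idle blocks. It does not depend on $p$, by statement 1 of lemma 3.4. The formula also holds on pinned blocks, by the definition of the ray graph.

We claim that an initial part $h$ of a tight chain, entering a block through a port $s$, has $b^\uparrow(h)=\zeta([s])$. This holds at the start of the chain and is unaffected by flat steps. There are two kinds of steep step.

- If the chain leaves by a step $e\to g$, then $[p]=[s]'$. The new value is $\zeta([s])+b_g-b_e=b_g-\zeta([p])=\zeta([p^*])$.
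- If it leaves by a step $g\to e$, then $[s]=[p^*]'$. The value remains $\zeta([s])=\zeta([p])$.

This proves the claim. In the last block, $[s]'$ contains a source port, so $b(w)=b_B-\zeta([s])=\zeta([s]')=0$. The claim also shows that the two constructions are inverse to each other. ∎

**Corollary 3.5.1.** *The point $\boldsymbol a$ is a vertex of $\Pi_T$ if and only if no block is idle and every component of the ray graph contains an anchored ray or an odd cycle. A loop counts as an odd cycle.*

*Proof.* Take $\mathbb A=\mathbb Q$. A component supports a nonzero $\zeta$ exactly when it is bipartite and has no anchored ray. ∎

For example, the soft scaling $(1,1,2)$ of the massless triangle has four rays. Two are anchored, and the other two represent the light-cone components of the soft momentum. The pinned blocks $\{1\}$ and $\{2\}$ connect each of the latter to an anchored ray. If we set $k_2^2=0$, the block $\{2\}$ is no longer pinned. One unanchored ray becomes isolated, and the scaling is scaleless.

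**Corollary 3.5.2.** *If the external invariants and squared masses contain only integer powers of $\lambda$, every facet region satisfies $2\boldsymbol a\in\mathbb Z^N$.*

*Proof.* The right-hand sides of the tight inequalities are integers. So lemma 3.5 applies to $\boldsymbol b=\boldsymbol a\bmod\mathbb Z$, with $\mathbb A=\mathbb Q/\mathbb Z$. On a component with an anchored ray we have $\zeta=0$, and on a component with an odd cycle we have $2\zeta=0$. Since no block is idle, $2\boldsymbol b=0$. ∎

The factor of two is needed: ref. [11] lists a two-loop heavy-to-light region with $\boldsymbol a=(\frac12,0,1,1,1,\frac12)$.

### 3.4 Summary

> **Theorem 1 (facet-region theorem).** Consider any connected Feynman graph, with masses and momenta as in section 2.1. Let $\boldsymbol a\in\mathbb Q^N$, and let $T$ be any minimum spanning tree for $\boldsymbol a$. Then $(-\boldsymbol a;1)$ is a region vector if and only if both of the following hold.
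>
> 1. The chord momenta can be scaled as $\ell_g=\lambda^{a_g/2}\Lambda_g\hat\ell_g$, with Lorentz transformations $\Lambda_g$, so that $D_y\sim\lambda^{a_y}$ for every edge.
> 2. No block is idle, and each component of the ray graph contains an anchored ray or an odd cycle.
>
> If the invariants and squared masses contain only integer powers of $\lambda$, all entries of a region vector lie in $\frac12\mathbb Z$.

The proofs of lemmas 3.2 and 3.3 construct the frames explicitly, and no shift of the chord momenta is ever needed. The inequalities (3.2c) and the joins are determined by shortest paths in a graph with $N$ nodes. A candidate region can therefore be tested without writing down $\mathcal U$ or $\mathcal F$.

## 4 Regions in wide-angle scattering: the virtuality expansion

In this section all propagators are massless. To each external leg $i$ we assign a null vector $n_i=(1,\boldsymbol n_i)$, such that the limits of the $\boldsymbol n_i$ are distinct, and we put $n_i'=(1,-\boldsymbol n_i)$. For $0\leqslant\alpha\leqslant\beta\leqslant\infty$, define the *mode*
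$$[\alpha,\beta]_i=\big\{k:\ (k\cdot n_i',\ k\cdot n_i,\ k_\perp)=O(\lambda^\alpha,\lambda^\beta,\lambda^{(\alpha+\beta)/2})\big\}.\tag{4.1}$$
In the notation of ref. [12] this is $S^\alpha C_i^{\beta-\alpha}$. For finite $\beta$ it is $\lambda^{(\alpha+\beta)/2}$ times a frame. The label $i$ is irrelevant when $\alpha=\beta$. Since $n_i\cdot n_j\sim1$ for $i\ne j$,
$$[\alpha,\beta]_i\subseteq[\alpha',\beta']_j\iff\alpha\geqslant\beta'\ \text{ or }\ (i=j,\ \alpha\geqslant\alpha',\ \beta\geqslant\beta').\tag{4.2}$$

The external momenta satisfy $p_i\in X_i=[\sigma_i,\tau_i]_i$, with $\sigma_i$ finite. Hard legs have $X_i=[0,0]$, and exactly lightlike legs may have $\tau_i=\infty$. For a set $I$ of legs, put
$$\gamma_{ij}=\sigma_i+\sigma_j\ \ (i\neq j),\qquad\gamma_{ii}=\sigma_i+\tau_i,\qquad\mu(I)=\min_{i,j\in I}\gamma_{ij},$$
so that $\operatorname{ord}(p_i\cdot p_j)\geqslant\gamma_{ij}$. By generic wide-angle kinematics we mean the following.

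- **(W1)** There is a hard leg, or there are at least four legs with $\sigma_i=0$.
- **(W2)** For every $I$, $\operatorname{ord}\big(\sum_{i\in I}p_i\big)^2=\max\{\mu(I),\mu(I^c)\}$.

The first condition follows from momentum conservation as soon as one leg has components of order one. The second says that momentum conservation causes the only cancellations in the invariants.

### 4.1 The mode of each edge

Fix a facet region $\boldsymbol a$ and a minimum spanning tree $T$. Call a set of legs *hard* if $\mu=0$. By (W1), any partition of the legs into at most three parts has a hard part.

Each edge of $T$ divides $T$ into two sides. Consider the sides whose complement carries a non-hard set of legs. Any two of them intersect, since otherwise one of them and its complement would both be non-hard. Pairwise intersecting subtrees of a tree have a common vertex. We choose such a vertex as the *root* $o$.

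For every $e\in T$, the side containing $o$ is then hard. Let $T_e$ be the other side and $I_e$ its set of legs. Orienting $T$ towards $o$, we have $k_e=\sum_{i\in I_e}p_i$ and $\operatorname{ord}k_e^2=\mu(I_e)$.

For each leg $i$ and edge $y$, define
$$A_i(y)=\min\{a^\uparrow(h):\ h\text{ is an arm from some $e$ with $i\in I_e$ to }y\},\tag{4.3}$$
with $\min\varnothing=\infty$. These functions are nonnegative and constant on blocks.

**Lemma 4.1.** *For every edge, $a_y=\min_{i,j}\big(A_i(y)+A_j(y)+\gamma_{ij}\big)$.*

*Proof.* We first show that a chain from $e$ to $f$ has $a(w)\leqslant\gamma_{ij}$ for all $i\in I_e$ and $j\in I_f$. By (3.3) and (3.2b),
$$a(w)\leqslant\min\{\mu(I_e),\mu(I_f)\}.$$
This suffices if $T_e$ and $T_f$ are nested, or if one of $I_e,I_f$ is hard. Otherwise the two sets are disjoint and the remaining legs form a hard set. Then (W2) and (3.2c) give
$$\gamma_{ij}\geqslant\mu(I_e\cup I_f)=\operatorname{ord}(k_e+k_f)^2\geqslant a(w).$$
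By (2.4), and by (3.2b) when both arms are trivial, $a_y$ is at most the stated minimum.

For the opposite inequality, we use the fact that the block of $y$ is not idle. If it is pinned at $e$, then $a_y=\gamma_{ij}$ for some $i,j\in I_e$, and $A_i=A_j=0$ on the block. Otherwise a tight chain from some $e$ to some $f$ meets the block. It satisfies $a(w)=\operatorname{ord}(k_e\cdot k_f)\geqslant\gamma_{ij}$ for some $i\in I_e$ and $j\in I_f$. Eq. (2.4) then gives $a_y\geqslant A_i(y)+A_j(y)+\gamma_{ij}$. ∎

Choose a leg $i$ minimizing $\sigma_i+A_i(y)$, and define $\mathcal M_y=[\alpha_y,\beta_y]_i$ by
$$\alpha_y=\sigma_i+A_i(y),\qquad\beta_y=\min\Big\{\tau_i+A_i(y),\ \min_{j\neq i}\big(\sigma_j+A_j(y)\big)\Big\}.\tag{4.4}$$
Lemma 4.1 says that $\alpha_y+\beta_y=a_y$. By (4.2), $\mathcal M_y$ is the smallest mode containing all the $\lambda^{A_j(y)}X_j$, which is their join in the sense of ref. [12].

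**Lemma 4.2.** *Let $f\in T$. Then $X_i\subseteq\mathcal M_f$ for every $i\in I_f$, and $\mathcal M_y\subseteq\mathcal M_f$ for every edge $y$ with an endpoint in $T_f$.*

*Proof.* The first statement holds because $A_i(f)=0$ for $i\in I_f$. For the second, it suffices to show that $A_i(f)\leqslant A_i(y)$ for every leg $i$.

Take an arm attaining $A_i(y)$, and let $z$ be its first node with an endpoint in $T_f$. If the arm starts at $z$, then $i\in I_z\subseteq I_f$, so $A_i(f)=0$.

Otherwise the preceding node has no endpoint in $T_f$. It cannot be a chord, since the loop of such a chord avoids $T_f$. So $z$ is a chord whose loop both meets $T_f$ and leaves it, and $z$ is therefore linked to $f$. Stopping the arm at $z$ and adding the step $z\to f$ does not increase $a^\uparrow$. ∎

In particular, $k_e\in\mathcal M_e$, and $\mathcal M_g\subseteq\mathcal M_e$ for every link. Taking $\ell_g\in\mathcal M_g$ therefore gives $q_y\in\mathcal M_y$ for all edges. This realizes the scaling (3.6).

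**Corollary 4.2.1.** *Each $\alpha_y$ and $\beta_y$ equals one of the external exponents $\sigma_i,\tau_i$.*

*Proof.* Suppose another value $t$ occurs. Replace all its occurrences by $t+\varepsilon$, for small rational $\varepsilon$ of either sign. By (4.2), the inclusions $X_i\subseteq\mathcal M_e$ and $\mathcal M_g\subseteq\mathcal M_e$ persist. By lemma 3.3, the new sums $\alpha_y+\beta_y$ form a point of $\Pi_T$. This point is $\boldsymbol a+\varepsilon\boldsymbol b$ with $\boldsymbol b\neq0$, so $\boldsymbol a$ is not a vertex. ∎

### 4.2 The hard, jet and soft subgraphs

Let $H$ consist of $o$, the edges of mode $[0,0]$, and their endpoints. Let $J_i$ consist of the edges of mode $[0,\beta]_i$ with $\beta>0$. The remaining edges have $\alpha_y>0$ and form $S$.

For a vertex $v\neq o$, let $f(v)$ be the first edge on the tree path from $v$ to $o$. By lemma 4.2, $\mathcal M_{f(v)}$ contains the modes of all edges and legs at $v$. In particular, $v\in H$ exactly when $f(v)\in H$.

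**Lemma 4.3.** *The graph $H$ is connected and receives all hard legs. Different jets meet only in $H$. Each nonempty $J_i$ is connected through vertices outside $H$, receives the leg $i$, and is attached to $H$.*

*Proof.* By lemma 4.2, the tree path from a hard edge or a hard leg to $o$ consists of hard edges. This gives the first statement. The second holds because $[0,0]$ is the only mode containing jet modes of two different directions.

Let $y\in J_i$. Then $\sigma_i=A_i(y)=0$, so there is an arm to $y$, starting at some $e_0$ with $i\in I_{e_0}$, along which $a$ never increases. Each of its nodes has $A_i=0$ and $a\geqslant a_y>0$. By (4.4), each of them belongs to $J_i$.

Let $e$ and $g$ be neighbours on this arm, and follow $T$ outwards from $e$ to the endpoint of $g$ in $T_e$. Every edge $f$ on this path satisfies $\mathcal M_g\subseteq\mathcal M_f\subseteq\mathcal M_e$. So it belongs to $J_i$, and its outer vertex is not in $H$. The same argument, with $X_i$ in place of $\mathcal M_g$, connects $e_0$ to the leg $i$. Hence $y$ is connected to that leg within $J_i$.

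Finally, the modes on the tree path from the leg $i$ to $o$ contain $X_i$. That path therefore lies in $J_i\cup H$, and $J_i$ is attached to $H$. ∎

### 4.3 Summary

> **Theorem 2 (wide-angle region theorem).** Under (W1) and (W2), every facet region of a massless graph assigns to each edge a mode $[\alpha_y,\beta_y]_i$, with $a_y=\alpha_y+\beta_y$, consistently with momentum conservation.
>
> 1. The exponents $\alpha_y,\beta_y$ are finite members of the external list $\{\sigma_j,\tau_j\}$, and $\alpha_y\geqslant\sigma_i$.
> 2. The graph splits into one connected hard subgraph, connected jets and a soft subgraph, as described in lemma 4.3.

This is the structure that ref. [12] obtains from its two assumptions, and neither assumption has been used here.

In both the on-shell and the soft expansion, the finite external exponents are $0$ and $1$. The only modes are then $[0,0]$, $[0,1]_i$ and $[1,1]$, with region-vector entries $0$, $-1$ and $-2$. For the on-shell expansion this recovers the generic form proved in ref. [11]. For the soft expansion it proves proposition 4.1 of that paper, the one conjectural ingredient of its soft-expansion region proposition.

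## 5 Regions in collinear kinematics: the timelike-collinear expansion

The finite list of modes does not survive once two external momenta are collinear. Let $p_1,\dots,p_4$ be bounded, future-pointing null vectors with
$$p_1,p_2\in[0,1]_1,\qquad p_1\cdot p_2\sim\lambda,\qquad p_i\cdot p_j\sim1\ \text{ for all other }i<j.\tag{5.1}$$
An off-shell momentum $q$ balances them, and all propagators are massless. All coefficients of $\mathcal F$ then have the same sign.

Our construction uses an observation of ref. [11]: a soft subgraph attached to three jets can pass a scale from one jet to the others. In the kinematics (5.1), this can happen alternately at wide angles and inside the collinear cone.

Define a graph $G_n$ as follows. The momentum $q$ enters at a vertex $o$, and an edge $e_0$ joins $o$ to a vertex $s$. Lines 1 and 2 start at $s$, and lines 3 and 4 start at $o$. Initially the lines have no edges. Put $I_j=\{1,3,4\}$ for odd $j$ and $I_j=\{1,2,3\}$ for even $j$. For $j=1,\dots,n$ in turn:

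1. extend each line $i\in I_j$ by an edge $e_{j,i}$;
2. join the three new ends to one new vertex by edges $t_{j,i}$.

Finally, attach $p_i$ to the end of line $i$. The graph has $6n+1$ edges and $2n$ loops.

> **Theorem 3.** For every $n\geqslant 1$, the following assignment is a facet region of $G_n$.

| edge | $e_0$ | $t_{j,i}$ | $e_{2r-1,i}$ | $e_{2r,3}$ | $e_{2r,1},\ e_{2r,2}$ |
|---|---|---|---|---|---|
| $a$ | $1$ | $j+1$ | $r$ | $r$ | $r+1$ |

*Proof.* Let the chords be the $t_{j,i}$ with $i\neq1$. Give those of index $j$ the mode $Y_j$, where $Y_{2r-1}=[r,r]$ and $Y_{2r}=[r,r+1]_1$. These modes satisfy $Y_1\supset Y_2\supset\cdots$.

The edge $e_{j,i}$ carries $p_i+\ell$, where $\ell$ is a sum of chord momenta with index at least $j$. Thus $\ell\in Y_j$ and $\ell^2=O(\lambda^{j+1})$. For $j=2r-1$ and $j=2r$ we have $p_i\cdot\ell=O(\lambda^r)$. This improves to $O(\lambda^{r+1})$ when $j=2r$ and $i=1,2$. The edge $t_{j,1}$ carries a momentum in $Y_j$, and $e_0$ carries one in $[0,1]_1$. By lemma 3.3, $\boldsymbol a\in\Pi_T$.

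Now let $\boldsymbol b$ be annihilated by all tight inequalities. The three edges $t_{j,i}$ are connected by flat links, so they share a value $b_j$.

For distinct $i,i'\in I_j$ there is a chain from $e_{j,i}$ to $e_{j,i'}$ whose inner nodes are among these three edges. It has
$$a(w)=a_{e_{j,i}}+a_{e_{j,i'}}-(j+1)=\operatorname{ord}(p_i\cdot p_{i'}),$$
so it is tight. The three resulting equations give $b_{e_{j,i}}=b_j/2$ for every $i\in I_j$.

The inequality (3.2b) is tight at $e_0$, so $b_{e_0}=0$. The following chains have $a(w)=0$ and are also tight:
$$(e_0,\,t_{1,3},\,e_{1,3}),\qquad(e_{2r-1,3},\,t_{2r,3},\,e_{2r,1}),\qquad(e_{2r,1},\,t_{2r+1,3},\,e_{2r+1,3}).$$
The first gives $b_1=0$, and the others give $b_j=b_{j-1}$ for $j\geqslant2$. Hence $\boldsymbol b=0$, and $\boldsymbol a$ is a vertex. ∎

Already the four-loop graph $G_2$ has a region vector with entries $-3$, realized by the mode $(\lambda,\lambda^2,\lambda^{3/2})$. No finite list of modes covers this limit at all loop orders. Similar towers are known for massive form factors [17, 18], whereas this one arises with massless propagators.

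## 6 Regions in heavy-to-light decays: the modes of the mass expansion

Let the external momenta be $P$, $p$ and $Q=P-p$, with
$$P^2\sim Q^2\sim P\cdot p\sim1,\qquad p^2\sim\lambda.\tag{6.1}$$
The invariants and squared masses are power series in $\lambda$, and the masses may be distributed over the graph in any way. In the rest frame of $P$, we choose light-cone coordinates in which the external momenta have no transverse components. Then $p^-\sim\lambda$, while $p^+$, $P^\pm$ and $Q^\pm$ are of order one.

> **Theorem 4.** Every facet region in the kinematics (6.1) is realized by loop momenta of the form
> $$(\ell^+,\ell^-,\ell_\perp)\sim\lambda^{j/2}\,(1,\lambda^c,\lambda^{c/2}),\qquad j\in\{0,1,2,\dots\},\quad c\in\{0,\tfrac12,1\}.\tag{6.2}$$

*Proof.* The external momenta span a plane, so we may apply lemma 3.3 with $d=2$. The frames are then boosts, and $(\ell_g^+,\ell_g^-)\sim(\lambda^{\alpha_g},\lambda^{\beta_g})$ with $\alpha_g+\beta_g=a_g$. By (3.2a), transverse components of order $\lambda^{a_g/2}$ may be added.

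Let $\alpha_e$ and $\beta_e$ be the minima of $\alpha_g$ and $\beta_g$ over the chords linked to $e$. The conditions of lemma 3.3 become $\alpha_g+\beta_g\leqslant\operatorname{ord}m_g^2$ and
$$a_e\leqslant\min\big\{\operatorname{ord}(k_e^2-m_e^2),\ \alpha_e+\operatorname{ord}k_e^-,\ \beta_e+\operatorname{ord}k_e^+,\ \alpha_e+\beta_e\big\}.\tag{6.3}$$

*Range of the boosts.* Keep $\boldsymbol a$ fixed and put $c_g=\beta_g-\alpha_g$. For $g,g'$ linked to $e$, the conditions involving these variables are
$$\begin{aligned}|c_g-c_{g'}|&\leqslant a_g+a_{g'}-2a_e,\\ |c_g|&\leqslant a_g-2a_e&&\text{if }k_e=\pm P,\pm Q,\\ |c_g-1|&\leqslant a_g+1-2a_e&&\text{if }k_e=\pm p.\end{aligned}$$
All three survive when each $c_g$ is moved to the nearest point of the interval $0\leqslant c\leqslant1$.

Next replace $c_g$ by $\min\{c_g,a_g\}$. The first condition survives because $|a_g-a_{g'}|$ obeys the same bound. The second survives because $a_g\geqslant0$ by corollary 3.3.1. The third reduces to $a_e\leqslant a_g$ whenever $c_g$ has changed. We may therefore impose
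$$0\leqslant\alpha_g\leqslant\beta_g\leqslant\alpha_g+1.\tag{6.4}$$

*Half-integrality.* The conditions above, including (6.4), define a polyhedron in the variables $(a_e,\alpha_g,\beta_g)$ that projects into $\Pi_T$. Its fibre over the vertex $\boldsymbol a$ is a nonempty compact face, and so contains a vertex. At that vertex (6.3) is an equality for every $e$.

Let $\chi(t)$ be $+1$ if the fractional part of $t$ lies in $(0,\frac12)$, $-1$ if it lies in $(\frac12,1)$, and zero otherwise. This function is odd and has period one. For small $\varepsilon$ of either sign, move each exponent $t\in\{\alpha_g,\beta_g\}$ to $t+\varepsilon\chi(t)$.

Every tight inequality among these exponents, and every tie between entries of the minimum in (6.3), says that some $t$ or some $t\pm t'$ equals an integer. The move preserves all such equations. The minimum in (6.3) thus changes linearly in $\varepsilon$, and we let $a_e$ follow it. At a vertex this move must be trivial, so all $\alpha_g,\beta_g$ lie in $\frac12\mathbb Z$. Together with (6.4), this gives (6.2). ∎

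In the terminology of ref. [11], the modes (6.2) are the powers of the semihard mode times the hard, semicollinear or collinear mode. All the modes found there from examples have this form. Theorem 4 shows that no others are needed at any loop order.

## 7 Conclusions and outlook

We have characterized the facet regions of arbitrary Feynman graphs with real Minkowski kinematics. The expansion of $\mathcal F/\mathcal U$ around a minimum spanning tree reduces the problem to the inequalities (3.2). Their solutions are the scalings of loop momenta by dilations and Lorentz transformations, and the ray graph singles out the facets among them. The Lorentzian signature then forces region vectors to be half-integral for integer input.

Three questions remain open here. First, our results concern facets only, so they neither describe hidden regions nor prove eq. (1.1). Second, theorem 1 decides which scalings contribute to heavy-to-light decays, but we have not shown that it is equivalent to the subgraph requirements proposed in section 5 of ref. [11]. Third, theorem 3 concerns individual integrals. Whether its tower of modes cancels in gauge-theory amplitudes, as collinear factorization suggests at leading power, requires an analysis of the numerators and the sum over graphs.
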